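\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\mso}{\textsc{mso}}
\newcommand{\enc}{\operatorname{enc}}
\newcommand{\msg}[1]{\mathsf{#1}}
\newcommand{\snd}{{!}}
\newcommand{\rcv}{{?}}

\title{First-order definability is undecidable\\ on graphs of bounded treewidth and pathwidth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the problem of deciding whether a graph property, given by an \mso{} sentence, can be defined in first-order logic with the edge relation only. The corresponding problems for words and trees are decidable. We prove that the problem is undecidable on each of the following classes.
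\begin{enumerate}
\item \emph{Graphs of treewidth at most two.} In fact, no algorithm can distinguish the properties that are first-order on all graphs from those that are not first-order even on treewidth two.
\item \emph{Graphs of pathwidth at most $k$, for every fixed $k\ge 25$.} This holds already for properties of graphs of bounded degree. It contrasts with separator logic, for which the same problem is decidable.
\end{enumerate}
On the positive side, we prove a graph version of the swap theorem of Benedikt and Segoufin. Under a bound on the degree, it characterizes the \mso{} properties that are first-order on every class of bounded treewidth. This gives an algorithm that either finds a first-order definition for a given treewidth, or refutes its existence for some possibly larger treewidth.
\end{abstract}

\section{Introduction}

Graphs of bounded pathwidth usually behave like words, and graphs of bounded treewidth usually behave like trees. In particular, on such graphs a sentence of monadic second-order logic \mso{} can be evaluated by a finite automaton, and equivalence of sentences is decidable~\cite{Courcelle}. This paper shows that the analogy fails for one of the basic questions of algebraic language theory: given an \mso{} sentence, is it equivalent to a first-order sentence?

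We first recall what is known. For words with the order relation, the question is decidable by the theorems of Sch\"utzenberger~\cite{Schutz} and of McNaughton and Papert~\cite{MP}. For words with the successor relation only, it is decidable by results of Thomas~\cite{Thomas} and of Th\'erien and Weiss~\cite{TW}. Benedikt and Segoufin~\cite{BS} extended the latter result to rooted trees with the child relation, of bounded or unbounded degree. Their main condition says that membership is preserved when two parts of a tree are swapped at places that look the same locally.

Less is known for graphs. On all graphs the question is undecidable, because satisfiability is. At the other extreme, on graphs of bounded treedepth every \mso{} sentence is equivalent to a first-order one~\cite{EGT}. Between these extremes, Boja\'nczyk~\cite{Boj} obtained a decidable characterization, on graphs of pathwidth at most $k$, for \emph{separator logic}. This logic, introduced independently in~\cite{SSV}, extends first-order logic by the predicates $S_n(x,y,z_1,\ldots,z_n)$, saying that every path from $x$ to $y$ meets $\{z_1,\ldots,z_n\}$. In the last section of~\cite{Boj}, he proposes to characterize also the usual first-order logic, with the edge relation only, on bounded pathwidth. He suggests that bounded treewidth could be attempted as well, since the case of trees is understood.

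We prove that no decidable characterization exists in either case. For first-order logic with the neighbour relation only, the situation is as follows.
\begin{center}
\begin{tabular}{r|ll}
words & decidable & \cite{Thomas,TW}\\
rooted trees & decidable & \cite{BS}\\
\hline
treewidth at most $k$, for any $k\ge2$ & undecidable & Theorem~\ref{thm:tw}\\
pathwidth at most $k$, for any $k\ge25$ & undecidable & Theorem~\ref{thm:pw}
\end{tabular}
\end{center}
The two results have different causes. The first uses vertices of large degree, and it holds for every class that contains the graphs of treewidth two. The second needs only bounded degree, but it uses the exact value of the width. Our third result shows that one of these two features is needed. For bounded degree, Theorem~\ref{thm:swap} characterizes by a swap condition the sentences that are first-order on every class of bounded treewidth. It yields an algorithm, provided that negative answers may refer to a larger treewidth.

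Several ingredients come from earlier work. Checking the even and odd steps of a computation in two separate objects is a classical idea~\cite{Hartmanis}, which is also behind undecidability of separation for context-free languages, see~\cite{SW} and~\cite[Section~7]{PRZ}. That a recursively defined value can be unexpectedly first-order is familiar from Potthoff's examples on trees~\cite{Potthoff}. In the third result, the plan of growing a copy of one structure inside another by swaps is taken from~\cite{BS}. The operation of detaching a ring from a path-like part of a graph was used by Lampis~\cite{Lampis} for model checking.

\section{Locality and encodings}

Graphs are finite, undirected and unlabelled. The logic \mso{} quantifies over vertices and sets of vertices. A sentence, or a graph language, is \emph{first-order on} a class of graphs if it agrees on that class with a first-order sentence that uses only equality and the edge relation.

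Our reductions are easier to describe using finite structures with several unary and binary relations. Distance, treewidth and path decompositions of a structure refer to its Gaifman graph. The \emph{$r$-ball} of an element is the substructure induced by the elements at distance at most $r$ from it, with the centre distinguished. We write $\equiv_r$ for agreement on first-order formulas of quantifier rank at most $r$. We use two standard theorems, see~\cite[Chapter~4]{Libkin}.
\begin{itemize}
\item \textbf{Gaifman's theorem.} For every first-order formula $\psi(x)$ there is some $r$ such that $\psi$ is equivalent to a Boolean combination of sentences, and of formulas of quantifier rank at most $r$ whose truth depends only on the $r$-ball of $x$.
\item \textbf{Hanf's theorem.} For every $n$ there is some $r$ such that $A\equiv_n B$ holds whenever some bijection from $A$ to $B$ preserves the isomorphism types of $r$-balls.
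\end{itemize}

We now explain how to turn structures into graphs. Suppose that every element has a positive integer \emph{weight}, determined by its unary predicates. The \emph{weighted width} of a structure is the least $b$ such that there is a path decomposition in which every bag has total weight at most $b$.

List the relations as $R_1,R_2,\ldots$, where $R_1$ is equality and unary relations are viewed as subsets of the diagonal. The graph $\enc(A)$ is built as follows. Each element is replaced by a clique whose size is its weight, and cliques of adjacent elements are completely joined. For each pair $(u,v)\in R_i$ we add a fresh path with a distinguished edge $xy$, which has $2i-1$ further vertices on the side of $x$ and $2i$ further vertices on the side of $y$. We join $x$ to the clique of $u$, and $y$ to the clique of $v$.

For a formula $\varphi(x)$, extend the vocabulary by a unary predicate ``marked'', which does not affect weights, and define the graph language
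\[
L_\varphi=\{\enc(A) : \text{some marked element of $A$ satisfies $\varphi$}\}.
\]

\begin{lemma}\label{lem:enc}
The encoding has the following properties.
\begin{enumerate}
\item If $A$ has weighted width $b$, then the pathwidth of $\enc(A)$ is between $b-1$ and $b+1$. If all weights are $1$ and $A$ has treewidth at most two, then so does $\enc(A)$.
\item Given an \mso{} formula $\varphi(x)$, one can compute an \mso{} sentence defining $L_\varphi$. If $\varphi$ is first-order, then so is this sentence.
\item For every first-order sentence on graphs, there is a first-order formula $\psi(x)$ such that $A\models\psi(v)$ if and only if the sentence holds in the encoding of $A$ with only $v$ marked.
\end{enumerate}
\end{lemma}
\begin{proof}
Given a path decomposition of $\enc(A)$, put an element in a bag when its whole clique is there. This is a path decomposition of $A$, since every clique of a graph is contained in some bag. Conversely, take a path decomposition of $A$ and replace elements by cliques. Each added path can be traversed, two vertices at a time, in copies of a bag that contains $u$ and $v$. For unit weights, the encoding only adds paths parallel to existing edges, triangles attached at one vertex, and pendant paths. These operations preserve treewidth at most two.

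The vertices of degree one in $\enc(A)$ are exactly the ends of the added paths. The distance from such a vertex to the nearest vertex of degree at least three identifies the relation and the side. The paths for equality identify the cliques. Hence first-order logic can say that a graph is an encoding, and can interpret $A$ in $\enc(A)$. This gives the second item. For the third, each vertex of $\enc(A)$ is described by a pair of elements and a tag from a finite set, and adjacency is first-order definable from this description.
\end{proof}

\section{Bounded treewidth and counter machines}

In this section we reduce from the halting problem for deterministic two-counter machines~\cite{Minsky}. A transition of such a machine has a source state and a target state. For each counter, it has a test (zero or positive) and an update in $\{-1,0,1\}$, where $-1$ requires the test ``positive''. The machine starts in its initial state with both counters at zero, and it halts when no transition applies.

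\begin{theorem}\label{thm:tw}
Given a two-counter machine, one can compute an \mso{} sentence such that:
\begin{enumerate}
\item if the machine halts, then the sentence is first-order on the class of all graphs;
\item otherwise, the sentence is not first-order on the graphs of treewidth at most two.
\end{enumerate}
Consequently, first-order definability of \mso{} sentences is undecidable on every class that contains all graphs of treewidth at most two.
\end{theorem}

\begin{corollary}
There is no computable function $f$ such that every \mso{} sentence of size $n$ that is first-order on all graphs is equivalent, on treewidth at most two, to a first-order sentence of size at most $f(n)$.
\end{corollary}
\begin{proof}
Equivalence on treewidth at most two is decidable~\cite{Courcelle}. With such a function, we could decide halting by trying finitely many first-order sentences.
\end{proof}

The idea behind the theorem is that disjoint paths can certify that two sets have the same size, while first-order logic cannot see which ends of long paths belong together. If every step of a computation were certified in this way, then the paths would run through the whole computation, and the treewidth would be large. We therefore use two indistinguishable structures, each of which certifies half of the equalities. The certificates are not first-order definable, and we repair this in Section~\ref{sec:nesting} by storing each of their bits in another structure of the same kind.

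Fix a machine. All weights in this section are $1$.

\subsection{Networks}

\begin{definition}[Network]
A \emph{network} is a structure with two kinds of elements, \emph{hubs} and \emph{points}, subject to the following conditions.
\begin{itemize}
\item \textbf{Hubs.} There is a partial injective successor function on hubs. A hub without a predecessor is a \emph{root}. The \emph{chain} of a root is the sequence of hubs obtained from it by iterating the successor. Every hub is labelled by a transition.
\item \textbf{Pools.} Every point is related to exactly one hub, its \emph{owner}, and is labelled by a counter $c\in\{1,2\}$ and a \emph{phase} $p\in\{0,1\}$. The points with owner $h$ and label $(c,p)$ form the \emph{pool} $(h,c,p)$.
\item \textbf{Wires.} Each pool has a partial injective successor function, without isolated points. Thus it consists of directed cycles and directed paths, and the paths are called \emph{wires}. The first point of a wire is a \emph{source} and the last one is a \emph{sink}. Every source and every sink is labelled as either a \emph{token} or a \emph{dummy}.
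\item \textbf{Links.} If $h'$ is the successor of $h$, then \emph{links} form a perfect matching between the sink tokens of $(h,c,1)$ and the source tokens of $(h',c,0)$. Links also form a matching between the sink tokens of $(h,c,0)$ and the source tokens of $(h,c,1)$. This matching misses exactly one source if the transition of $h$ increments $c$, exactly one sink if it decrements $c$, and nothing else. There are no other links.
\item \textbf{Control.} The target state of a hub is the source state of its successor. The transition of $h$ tests $c$ for zero if and only if $(h,c,0)$ has no source tokens. The transition of a root starts in the initial state and tests both counters for zero.
\item \textbf{Declarations.} An element may carry a \emph{declared bit}, $0$ or $1$. Every hub without a successor carries one.
\end{itemize}
\end{definition}

Being a network is a first-order property, and it is preserved by disjoint unions.

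\begin{definition}[Certificate]
A \emph{certificate} for a network is a function $f$ from its elements to $\{0,1\}$ such that:
\begin{enumerate}
\item $f$ agrees with the declared bits;
\item $f$ is preserved by successors, both on hubs and on points;
\item in every pool of the form $(h,c,f(h))$, tokens have value $1$ and dummies have value $0$.
\end{enumerate}
\end{definition}

In a pool $(h,c,f(h))$, no wire joins a token with a dummy. Therefore this pool has as many source tokens as sink tokens. Nothing is required of the pools of the other phase.

\begin{lemma}\label{lem:halts}
If the machine halts, then there is a first-order formula $\theta(x)$ such that for every network, every certificate $f$ and every root $v$, the formula $\theta(v)$ holds if and only if $f(v)=1$.
\end{lemma}
\begin{proof}
Suppose that the machine halts after $n$ steps. The \emph{profile} of a root describes the first $n+1$ hubs of its chain, or all of them if there are fewer. For each of these hubs, it stores the transition, the declared bit if there is one, and the numbers of source tokens and sink tokens in each pool, counted up to threshold $n+1$. There are finitely many profiles, and each is first-order definable. It is enough to show that the profile determines $f(v)$.

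Suppose that for both $p\in\{0,1\}$ there is a network $A_p$ with a root that has value $p$ in some certificate, and that these two roots have the same profile. If their chains have at most $n$ hubs, then the profile contains the bit declared at the last hub. This bit is $0$ in $A_0$ and $1$ in $A_1$, a contradiction.

Otherwise, we prove the following by induction on $i\le n+1$: in both networks, the source state of the $i$-th hub and the numbers of source tokens in its pools of phase $0$ form the configuration reached after $i-1$ steps. This is true for $i=1$. If it is true for $i$, then the control conditions say that the transition of the $i$-th hub $h$ applies to this configuration. For $i=n+1$ this is the desired contradiction.

For $i\le n$, let $m$ and $m'$ be the values of counter $c$ before and after the $i$-th step. Both are at most $n$, so the profile records such numbers exactly. The pool $(h,c,0)$ has $m$ sink tokens in $A_0$, by the certificate, and hence also in $A_1$. By the links, $(h,c,1)$ has $m'$ source tokens in both networks. It has $m'$ sink tokens in $A_1$, by the other certificate, and hence also in $A_0$. The links to the next hub complete the induction step.
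\end{proof}

We write $\overline A$ for the structure obtained from $A$ by erasing all declared bits.

\begin{lemma}\label{lem:runs}
Suppose that the machine does not halt. For every $r$ there are networks $N_0,N_1$, with unique roots $v_0,v_1$, such that:
\begin{enumerate}
\item $N_p$ has a certificate $f_p$ with $f_p(v_p)=p$;
\item $N_p$ has no declared bits within distance $r$ of its root;
\item $N_p$ has treewidth at most two;
\item $(\overline{N_0},v_0)\equiv_r(\overline{N_1},v_1)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Both networks have a chain of $r+2$ hubs, labelled by the first $r+2$ transitions of the computation. Consider a pool for counter $c$. Let $m$ be the value of $c$ before the transition of its owner if the phase is $0$, and after this transition if the phase is $1$. The pool consists of $2m$ wires of the same large length. It has $m$ source tokens, $m$ sink tokens, $m$ dummy sources and $m$ dummy sinks. The links are the same in both networks.

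In $N_p$, the wires of phase $p$ join tokens with tokens and dummies with dummies, while every wire of phase $1-p$ joins a token with a dummy. The only declared bit is $p$, at the last hub. This hub is at distance $r+1$ from the root. The certificate assigns $p$ to hubs, $1$ to the wires that join two tokens, and $0$ to the remaining points. This proves the first two items.

After removing the hubs, every connected component is a path, made of wires from consecutive pools that are joined by links. A wire with links at both ends has phase $p$, and phases alternate along the path. Thus the path has at most three wires. It follows that either it has one owner, or an initial part is owned by a hub and the rest by the next hub. Now delete points from the ends of the path, as long as the deleted point has the same owner as its neighbour on the path. Each deleted point has exactly two neighbours, and they are adjacent. What remains of the path is a pendant point, or a path of length three parallel to an edge of the chain. Hence the treewidth is at most two.

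Finally, one passes from $\overline{N_0}$ to $\overline{N_1}$ by repeatedly exchanging the sinks of two wires in one pool. Consider the substructure induced by the two wires, with its four endpoints named. If the wires are long enough, then by Hanf's theorem the exchange preserves the $\equiv_r$-class of this substructure. Extend Duplicator's strategy by the identity outside the two wires. The extended strategy is winning, because all inner points of the two wires are related in the same way to the elements outside them. So every exchange preserves $\equiv_r$.
\end{proof}

\subsection{Storing the certificate}\label{sec:nesting}

A \emph{nested network} is a network with a partial function $\mathit{ref}$ from elements to roots, such that $\mathit{ref}$ is defined on every element that has no declared bit. A certificate for a nested network must also satisfy
\[
f(y)=f(\mathit{ref}(y))\qquad\text{whenever $\mathit{ref}(y)$ is defined.}
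\]
Let $\varphi(x)$ be the \mso{} formula saying that the structure is a nested network that has a certificate with $f(x)=1$. We show that the sentence defining $L_\varphi$ satisfies Theorem~\ref{thm:tw}.

\paragraph*{The machine halts.}
Take $\theta$ from Lemma~\ref{lem:halts}. Let $\xi(y)$ say that $y$ has declared bit $1$, or that $\mathit{ref}(y)$ is defined and satisfies $\theta$. Every certificate of a nested network is equal to the characteristic function of $\xi$. Hence $\varphi(x)$ is equivalent to the first-order statement that the structure is a nested network, $\xi$ defines a certificate, and $\xi(x)$ holds. By Lemma~\ref{lem:enc}, the language $L_\varphi$ is first-order on all graphs.

\paragraph*{The machine does not halt.}
Suppose that $L_\varphi$ is first-order on treewidth at most two. By Lemma~\ref{lem:enc}, some first-order formula $\psi(x)$ agrees with $\varphi(x)$ on structures of treewidth at most two. Take $r$ from Gaifman's theorem for $\psi$, and apply Lemma~\ref{lem:runs}.

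We define nested networks $T_p^j$, each with a \emph{main root}. The network $T_p^0$ is $N_p$ with all values of $f_p$ declared. To get $T_p^{j+1}$, take $N_p$, and for each of its elements $y$ add a fresh copy of $T^j_{f_p(y)}$, whose main root becomes $\mathit{ref}(y)$. In both cases the main root is $v_p$. Induction on $j$ gives the following properties.
\begin{itemize}
\item $T_p^j$ has a certificate with value $p$ at the main root. No certificate has the other value there, because of the bit declared at the end of its chain.
\item $T_p^j$ has treewidth at most two, since the edges for $\mathit{ref}$ are bridges.
\item All declared bits are at distance at least $\min(j,r+1)$ from the main root.
\item $(\overline{T_0^j},v_0)\equiv_r(\overline{T_1^j},v_1)$.
\end{itemize}
For the last property, Duplicator follows her strategy on $\overline{N_0}$ and $\overline{N_1}$. When Spoiler plays in the copy attached to $y$, she first finds her answer $y'$ to $y$, and then answers in the copy attached to $y'$. This is possible because, by induction, all attached copies are $\equiv_r$-equivalent once their declared bits are erased.

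Consider the disjoint union of $T_0^{r+1}$ and $T_1^{r+1}$. Exactly one of the two main roots satisfies $\varphi$. Erasing declared bits does not change their $r$-balls, so they satisfy the same local formulas in Gaifman's theorem. They are in the same structure, so they agree on $\psi$. This contradiction proves Theorem~\ref{thm:tw}.

\section{Bounded pathwidth and handshakes}

The nesting in the previous section produces graphs of unbounded pathwidth. For bounded pathwidth we use a different reduction, in which the bound on the width takes the place of the certificate. Recall that $S_0(x,y)$ says that $x$ and $y$ are in different connected components.

\begin{theorem}\label{thm:pw}
For every $k\ge25$, it is undecidable whether a given \mso{} sentence is first-order on the graphs of pathwidth at most $k$. This remains true for inputs that are written in first-order logic with $S_0$, and whose models have degree bounded by a function of $k$.
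\end{theorem}

So one cannot decide whether the separator predicates can be eliminated from a sentence of separator logic. It also follows that the decidability result of~\cite{Boj} fails when the arity of these predicates is bounded.

\begin{corollary}
Let $n\ge0$ and $k\ge n+26$. It is undecidable whether a given \mso{} sentence is equivalent, on pathwidth at most $k$, to a sentence of first-order logic with $S_0,\ldots,S_n$.
\end{corollary}
\begin{proof}
Let $G^+$ be $G$ with $n+1$ new vertices that are adjacent to all other vertices. This increases the pathwidth by exactly $n+1$. If $L$ is first-order on pathwidth at most $k-n-1$, then $\{G^+:G\in L\}$ is first-order on pathwidth at most $k$. Conversely, in $G^+$ each predicate $S_m(x,y,z_1,\ldots,z_m)$ with $m\le n$ only says that $x$ or $y$ is one of the $z_i$. Hence a sentence about $G^+$ that uses these predicates translates into a first-order sentence about $G$.
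\end{proof}

To prove the theorem, we reduce from the infinite Post correspondence problem. An instance consists of two non-erasing morphisms $g,h:\Sigma_0^*\to\Sigma_1^*$, where the alphabets are disjoint. A solution is an infinite word with the same image under $g$ and $h$. Existence of a solution is undecidable~\cite{Ruohonen}. Fix an instance and a number $k\ge25$.

\subsection{Six processes}

Let $W_g$ be the regular language of finite prefixes of words of the form
\[
a_1\,g(a_1)\,a_2\,g(a_2)\cdots\qquad\text{with } a_1,a_2,\ldots\in\Sigma_0,
\]
and define $W_h$ likewise. For $p\in\{0,1\}$, let $\pi_p$ erase the letters outside $\Sigma_p$. Words $u,v$ are \emph{$p$-compatible} if one of $\pi_p(u),\pi_p(v)$ is a prefix of the other. If the instance has no solution, then K\"onig's lemma gives a number $n$ such that
\begin{equation}\label{eq:konig}
\text{no $u\in W_g$ and $v\in W_h$ of length $n$ are both $0$-compatible and $1$-compatible.}
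\end{equation}

We consider six processes. An \emph{action} is $\snd m$ (send the message $m$) or $\rcv m$ (receive it). For a word $u$, we write $\snd u$ and $\rcv u$ for sending and receiving its letters in order. The \emph{allowed words} of the processes are:
\[
\begin{array}{lll}
X: & \snd\msg{key}\cdot\snd u\cdot\rcv\msg{stop}\cdot\rcv\msg{done}_{1-p}\cdot\snd\msg{key}\cdot\rcv\msg{done}_p & \text{for }u\in W_g,\ p\in\{0,1\},\\
Y: & \rcv v\cdot\snd\msg{stop} & \text{for }v\in W_h,\\
U_i: & \rcv\msg{key}\cdot\snd\msg{go}_i\cdot\rcv u_i\cdot\snd\msg{done}_i & \text{for }u_i\in\Sigma_i^*,\\
V_i: & \rcv\msg{go}_i\cdot\snd v_i & \text{for }v_i\in\Sigma_i^*,
\end{array}
\]
where $i\in\{0,1\}$. We call $p$ the \emph{parameter}. Given an allowed word for each process, a \emph{run} is a sequence of handshakes that performs all their actions. In a handshake, two processes whose next actions are $\snd m$ and $\rcv m$ perform them together.

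\begin{lemma}\label{lem:protocol}
If six allowed words have a run, then $\pi_p(u)=\pi_p(v)$. Conversely, if $\pi_p(u)=\pi_p(v)$, and $u_i=\pi_i(u)$ and $v_i=\pi_i(v)$ for both $i$, then there is a run.
\end{lemma}
\begin{proof}
In a run, $X$ receives $\msg{done}_{1-p}$ before sending its second key. So the first key goes to $U_{1-p}$, and neither $U_p$ nor $V_p$ can start before the second key is sent. By then, $X$ has sent all of $u$ and $Y$ has finished. Hence their letters from $\Sigma_p$ were exchanged with each other, in order.

For the converse, give the first key to $U_{1-p}$, which starts $V_{1-p}$. Let $X$ and $Y$ exchange the letters from $\Sigma_p$ with each other, and their other letters with $U_{1-p}$ and $V_{1-p}$, respectively. After $\msg{stop}$ and $\msg{done}_{1-p}$, the second key goes to $U_p$. This process starts $V_p$, receives $v_p=u_p$ from it, and sends $\msg{done}_p$.
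\end{proof}

\subsection{Runs and path decompositions}

We represent processes by paths and handshakes by long wires. The structures have \emph{ballasts}, of weight $k-19$, and \emph{ordinary} elements, of weight $3$.

\begin{definition}[System]
A \emph{system} consists of the following parts, and has no other elements or edges.
\begin{itemize}
\item \textbf{Strands.} These are disjoint directed paths and cycles of ordinary elements, each assigned to a process. The elements of a path are labelled
\[
\text{port, neck, bump, action, bump, \ldots, action, bump, neck, port,}
\]
and its actions spell an allowed word of its process. To check this, fix for each process a deterministic automaton, without useless states, for these sequences of labels. Every element also carries a state. We require the states to respect transitions, and to respect the initial and final conditions at the ends of paths. On a cycle, this forces bumps and actions to alternate.
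\item \textbf{Blocks.} The first ports of the strands are partitioned into groups of six, with one port for each process. Each group forms a clique together with a fresh ballast, and this clique is called a \emph{start block}. The six necks next to a start block also form a clique. The last ports and necks are arranged in the same way, giving \emph{end blocks}.
\item \textbf{Bumps.} Every bump is adjacent to its own fresh ballast.
\item \textbf{Wires.} A wire is a nonempty directed path of fresh ordinary elements, all labelled by one message $m$. Its beginning is attached to an action $\snd m$ and its end to an action $\rcv m$. Every action has exactly one wire. We also allow cycles of wire elements, as separate connected components.
\end{itemize}
\end{definition}

Since cycles are allowed, all these conditions are local, and being a system is a first-order property. Every element has at most seven neighbours.

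\begin{lemma}\label{lem:narrow}
In a system of weighted width at most $k+1$, the connected component of a start block contains exactly six strands. They all begin in this block, and their words have a run.
\end{lemma}
\begin{proof}
Take a path decomposition of the component with bags of weight at most $k+1$. Since $k-19+7\cdot3>k+1$, a bag with a ballast has at most six ordinary elements. For each block, choose a bag that contains it. The only ordinary elements of this bag are the ports of the block.

Let $D$ be the set of ordinary elements that are not ports. It is connected, because the neighbours of each block form a clique. So the bags that meet $D$ form an interval, which avoids the chosen bags. Every port has a neighbour in $D$. If two blocks had their bags on the same side of the interval, then the bag nearer to the interval would contain the ports of both blocks, which is impossible. Thus the component has one start block and one end block, and they are on opposite sides of the interval. Say that the start block is on the left.

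Six disjoint strands join the two blocks, and each of them meets every bag in the interval. For each bump, choose a bag containing the bump and its ballast. This bag has exactly one element from each of the six strands, and no other ordinary elements. In particular, every bump lies on one of these strands, so the component has no cyclic strands.

Consider a bump $b$. The part of its strand before $b$, together with the wires attached to that part, is connected, contains a port of the start block, and avoids the bag chosen for $b$. Hence it lies entirely to the left of this bag. Likewise, the part after $b$ and its wires lie entirely to the right. Any two actions of a strand are separated by a bump. Therefore, if we sort the wires by their leftmost bags, the actions of every strand are listed in order. This is a run.
\end{proof}

\begin{lemma}\label{lem:sweep}
Given a run of six allowed words, build the system with one strand for each word and one wire, of any positive length, for each handshake. This system has weighted width at most $k-1$.
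\end{lemma}
\begin{proof}
Begin with the start block. From then on, keep one current element on each strand. Advancing along a strand needs a bag with seven ordinary elements. Whenever a bump becomes current, insert a bag with the six current elements and its ballast.

First advance all strands to their first necks, and then to their first actions. For each handshake in turn, traverse its wire using two additional elements at a time. Then advance the two strands involved to their next actions, or to their last necks if no actions remain. When all six strands are at their last necks, advance them to the ports and finish with the end block. A bag with a ballast has weight $k-19+18=k-1$. Every other bag has weight at most $24\le k-1$.
\end{proof}

\subsection{The reduction}

Let $\varphi(x)$ say that the structure is a system, that $x$ is the ballast of a start block, and that the component of $x$ contains a strand of process $X$ whose last action is $\rcv\msg{done}_1$. The encoding preserves connected components, so $L_\varphi$ is definable in first-order logic with $S_0$. If we use a single unary predicate for the complete label of an element, then the degree of graphs in $L_\varphi$ is bounded by a function of $k$. We show that $L_\varphi$ is first-order on pathwidth at most $k$ if and only if the instance has no solution.

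\paragraph*{There is no solution.}
Take $n$ from~\eqref{eq:konig}, and let $c=1+\max_a|g(a)|$. Any $c$ consecutive letters of a word in $W_g$ include letters from both alphabets. Consider a start block in a system of weighted width at most $k+1$. By Lemmas~\ref{lem:narrow} and~\ref{lem:protocol}, its words satisfy $\pi_p(u)=\pi_p(v)$, and its ballast satisfies $\varphi$ exactly when $p=1$.

If $|u|<cn$, then the whole word of $X$ has at most $cn+4$ actions, and $p$ can be read from it. Otherwise $|\pi_p(u)|\ge n$, and so $|v|\ge n$. The prefixes of $u$ and $v$ of length $n$ are $p$-compatible, and by~\eqref{eq:konig} they are not $(1-p)$-compatible. In both cases, $p$ is determined by the first $cn+4$ actions of $X$ and $Y$, which a first-order formula can inspect. So $\varphi$ agrees with a first-order formula on structures of weighted width at most $k+1$. By Lemma~\ref{lem:enc}, the language $L_\varphi$ is first-order on pathwidth at most $k$.

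\paragraph*{There is a solution.}
Let $a_1a_2\cdots$ be a solution. The infinite words $a_1g(a_1)a_2g(a_2)\cdots$ and $a_1h(a_1)a_2h(a_2)\cdots$ have the same image under both projections. Fix $r\ge1$. For each $p$, choose prefixes $u,v$ of these words such that $\pi_p(u)=\pi_p(v)$, and all four projections of $u$ and $v$ have length at least $r$. Lemmas~\ref{lem:protocol} and~\ref{lem:sweep} give a system with parameter $p$, with wires of $2r$ elements, and of weighted width at most $k-1$.

The first $r$ actions of each process do not depend on $p$. The wires are too long to be crossed inside an $r$-ball, so the ballasts of the two start blocks have isomorphic $r$-balls. In the disjoint union of the two systems, exactly one of them satisfies $\varphi$. Since $r$ was arbitrary, Gaifman's theorem shows that no first-order formula agrees with $\varphi$ on weighted width at most $k-1$. By Lemma~\ref{lem:enc}, the language $L_\varphi$ is not first-order on pathwidth at most $k$. This proves Theorem~\ref{thm:pw}.

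\section{Bounded degree and swaps}

We now turn to the positive result. Fix an \mso{} sentence $\varphi$ and a number $d\ge1$. Unless stated otherwise, all graphs in this section have degree at most $d$.

\subsection{Open graphs and the swap condition}

An \emph{open graph} is a graph, possibly empty, with some named dangling edges. Each dangling edge is attached to one vertex and counts towards its degree. Two dangling edges can be \emph{glued} into an ordinary edge. Loops and parallel edges are allowed, but they are invisible to $\varphi$. A set of vertices in a graph or open graph is itself an open graph, whose dangling edges are the edges that leave the set. We call it a \emph{part}. We write $+$ for disjoint union, and $jC$ for $j$ disjoint copies of $C$.

A \emph{completion} adds another open graph and glues all dangling edges in pairs. Open graphs $P,P'$ with the same names are \emph{equivalent}, written $P\sim P'$, if every completion gives the same truth value of $\varphi$ for both. Equivalence is preserved by disjoint union and gluing.

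The \emph{type} of an open graph consists of its names and its \mso{} theory up to the quantifier rank of $\varphi$, with a constant for the endpoint of each dangling edge. We use the following standard facts about composition of \mso{} theories, see~\cite{Courcelle,Libkin}. For each set of names there are finitely many types. Types are compatible with disjoint union and gluing, so open graphs of the same type are equivalent. For every graph $C$, the graphs $jC$ and $(j+1)C$ have the same type when $j$ is large.

A \emph{plug} is an open graph with a distinguished tuple of dangling edges, its \emph{front}; this tuple is recorded in the type. The other dangling edges form its \emph{back}. The \emph{depth} of a vertex is its distance from the endpoints of the front. If all endpoints of the back have depth greater than $r$, then the \emph{$r$-front} is the subgraph induced by the vertices of depth at most $r$, together with the front. Otherwise the $r$-front is undefined. Whenever we say that two $r$-fronts are equal or isomorphic, we require them to be defined.

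Two plugs $P,P'$ with fronts of the same length are \emph{exchangeable} if $P+P'$ is equivalent to the open graph obtained from it by exchanging the names of the two fronts. This depends only on the equivalence classes of the two plugs.

\begin{definition}[Swap condition]
A pair of types is \emph{$t$-tame} if for every $r$ there is a graph of treewidth at most $t$, and of any degree, which has two induced subgraphs that are plugs of these types and have the same $r$-front. The pair is \emph{tame} if it is $t$-tame for some $t$. The \emph{swap condition} says that any two plugs whose types form a tame pair are exchangeable.
\end{definition}

\begin{example}
A path with a dangling edge at each end is a plug, with one of these edges as its front. Some type $\tau$ is shared by arbitrarily long paths, and the pair $(\tau,\tau)$ is $1$-tame. Exchanging the fronts of two such paths on a cycle splits it into two cycles. Thus connectivity violates the swap condition.
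\end{example}

Note that the two plugs must share their $r$-front inside one graph of small treewidth. It is not enough that each plug has small treewidth on its own. This requirement will make $t$-tameness decidable.

\begin{theorem}\label{thm:swap}
The following are equivalent.
\begin{enumerate}
\item For every $k$, the sentence $\varphi$ is first-order on the graphs of degree at most $d$ and treewidth at most $k$.
\item The swap condition holds.
\end{enumerate}
\end{theorem}

We first prove that the swap condition is necessary. Suppose that it fails, as witnessed by a $t$-tame pair and a completion. For each $r$, take disjoint copies of plugs of these types that have treewidth at most $t$ and isomorphic $r$-fronts. Apply the completion with and without exchanging the fronts. The two resulting graphs disagree on $\varphi$. Their treewidth is at most a number $k'$ that can be computed from $t$ and the completion, independently of $r$.

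Consider the bijection between these graphs that exchanges corresponding vertices of depth at most $r/2$ in the two plugs, and fixes the other vertices. It preserves all edges except those that cross depth $r/2$. For large $r$, a ball of radius $\lfloor r/10\rfloor$ that meets such an edge lies well inside one of the two isomorphic $r$-fronts. So the bijection preserves the isomorphism types of all balls of this radius. By Hanf's theorem, $\varphi$ is not first-order on treewidth at most $k'$.

Before proving sufficiency, we give the algorithmic consequence. It shows that Theorem~\ref{thm:tw} has no analogue in which the graphs of treewidth two are replaced by a class of bounded degree and bounded treewidth.

\begin{corollary}\label{cor:algorithm}
There is an algorithm that, given $\varphi$, $d$ and $k$, returns one of the following:
\begin{enumerate}
\item a first-order sentence equivalent to $\varphi$ on degree at most $d$ and treewidth at most $k$; or
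\item a number $k'$ such that $\varphi$ is not first-order on degree at most $d$ and treewidth at most $k'$.
\end{enumerate}
\end{corollary}
\begin{proof}
We use the following case of the boundedness theorem of Colcombet and L\"oding~\cite{CL}. Given a regular language of finite trees and an \mso{} formula $\alpha(Z)$, one can decide if there is a number $N$ such that every tree in the language satisfies $\alpha(Z)$ for some set $Z$ of size at most $N$. By the usual interpretation of graphs in trees, the same holds for \mso{} definable classes of labelled graphs of treewidth at most $t$.

Apply this to graphs of treewidth at most $t$ whose labels describe two induced plugs that have given types and the same front. Let $\alpha(Z)$ say that $Z$ is a connected subset of one of the plugs, contains an endpoint of the front, and contains a vertex that is missing from the other plug or carries a back edge. The plugs have the same $r$-front exactly when there is no such set of size at most $r+1$. So the pair of types is $t$-tame if and only if there is no bound $N$, and this is decidable.

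We can therefore enumerate the violations of the swap condition. In parallel, we enumerate first-order sentences and test them for equivalence with $\varphi$ on the given class. By Theorem~\ref{thm:swap}, one of the two searches succeeds. A violation yields $k'$ as above.
\end{proof}

\subsection{From swaps to first-order logic}

Assume the swap condition and fix $k$. We will find $n$ such that any two $\equiv_n$-equivalent graphs $G,H$ of treewidth at most $k$ satisfy $G\sim H$. The plan is to detach spare copies of almost all of $G$, and to assemble $H$ from these copies. Below, ``bounded'' means bounded in terms of $\varphi,d,k$.

A \emph{segment} is a plug whose back is a tuple of the same length as its front. Its \emph{closure} $Q^\circ$ is obtained by gluing the back to the front. Conversely, cutting a tuple of oriented edges in a graph gives a segment, with the front at the heads and the back at the tails. To \emph{splice} a segment into a tuple of oriented edges, we cut these edges, glue their tails to the front of the segment, and glue its back to their heads.

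\subsubsection{Spare copies}

\begin{lemma}\label{lem:spare}
There is some $w\ge k$ with the following property. For every graph $G$ of treewidth at most $k$, there are a vertex set $X_0$ of bounded size and a graph $C$ of treewidth at most $w$, such that $G-X_0$ is a part of $C$ and $G\sim G+C$.
\end{lemma}
\begin{proof}
Take a rooted tree decomposition, attach each vertex as a leaf to its topmost bag, and make the tree binary. This gives a binary tree whose leaves are the vertices of $G$, such that at most $b=(k+1)d$ edges leave the set of vertices below any node. We identify nodes with these sets. Using $2b$ names, name the edges so that the edges leaving any one node have distinct names. This can be done from the root down, since at each node we only need to name the at most $b$ edges between its children. Label every node by its type.

Suppose that $A\subsetneq B$ are nodes with the same label. We call $P=B-A$ \emph{pumpable}. For each name that occurs in the label but is not carried by an edge leaving both $A$ and $B$, the part $P$ has one edge going outside $B$ and one edge going to $A$. So $P$ is a segment. Let $P^n$ be a chain of $n$ copies of $P$. Since attaching $P$ to $A$ preserves the type of $A$, replacing $P$ by $P^n$ preserves the type of $G$.

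Choose $n\ge3$ such that $P^n$ and $P^{2n}$ have the same type $\tau$. The segments $P^{jn}$ have type $\tau$ and bounded treewidth, and their fronts get arbitrarily far from their backs. Hence $(\tau,\tau)$ is tame. Exchanging the fronts of the two halves of $P^{2n}$ gives
\[
P^{2n}\sim P^n+(P^n)^\circ,\qquad\text{and therefore}\qquad G\sim G+(P^n)^\circ.
\]
The treewidth of $(P^n)^\circ$ is bounded, since it is a cyclic sequence of graphs of treewidth at most $k$, with at most $b$ edges between consecutive ones.

The vertices of $G$ can be partitioned into a bounded number of pumpable sets and singletons. Indeed, let $B$ be the root and let $A$ be a lowest node with the same label. Take $B-A$ as one set of the partition, unless it is empty. If $A$ is a leaf, take it as a singleton. Otherwise continue in the subtrees of its two children, which use fewer labels.

Let $X_0$ consist of the singletons and the endpoints of all edges between different sets of the partition. Let $C$ be the disjoint union of the graphs $(P^n)^\circ$, over the pumpable sets of the partition.
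\end{proof}

Fix $w$ from this lemma, and put $m=2(w+1)d$ and $y=2(w+1)m$. We need a standard fact about tree decompositions.

\begin{lemma}\label{lem:lca}
In a graph of treewidth at most $w$, every vertex set $X$ is contained in a set $Y$ of size at most $2(w+1)|X|$ such that at most $m$ edges leave each connected component of the complement of $Y$.
\end{lemma}
\begin{proof}
Choose a bag for each vertex of $X$, and close the chosen nodes under least common ancestors. This gives at most $2|X|$ nodes, and each remaining component of the tree is adjacent to at most two of them. Let $Y$ be the union of their bags.
\end{proof}

\begin{lemma}[Splicing]\label{lem:splice}
For every $\ell$, the following holds for all large enough $r$. Let $D$ be an open graph of treewidth at most $w$ with at most $\ell$ dangling edges, which is a part of both an open graph $G$ and a graph $C$. Let $e_1,\ldots,e_j$ be disjoint tuples of its dangling edges, oriented into $D$, such that the $r$-front of $D$ with front $e_i$ is defined for each $i$. Let $Q_i$ be $C$ cut at $e_i$. Then splicing $Q_i$ into $G$ at $e_i$, for all $i$, gives an open graph equivalent to $G+jC$.
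\end{lemma}
\begin{proof}
Up to renaming, there are finitely many types with at most $\ell$ dangling edges. Take $r$ so large that if such a type has a plug of treewidth at most $w$ with a defined $r$-front, then it has such plugs for every radius. By the swap condition, $D$ with front $e_i$ is exchangeable with itself. In $G+jC$, exchange the front $e_i$ between the copy of $D$ in $G$ and its copy in the $i$-th copy of $C$. This performs the $i$-th splice. It leaves $D$ intact, so we can do it for every $i$.
\end{proof}

\subsubsection{Segments with isomorphic fronts}

Call a segment \emph{small} if it is obtained by cutting at most $m$ edges in a graph of treewidth at most $w$. The next lemma is the main step. It removes the requirement of a common graph of small treewidth, at the cost of using spare copies.

\begin{lemma}\label{lem:exchange}
For all large enough $r$, if small segments $Q,Q'$ have isomorphic $r$-fronts, then $Q+jQ^\circ$ and $Q'+j(Q')^\circ$ are exchangeable for some $j$.
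\end{lemma}
\begin{proof}
Let $\Pi$ be the set of pairs of types that, for every $r$, are realized by small segments with isomorphic $r$-fronts. There are finitely many pairs of types, so for large $r$ a single realization with isomorphic $r$-fronts implies membership in $\Pi$. Take such an $r$ that is also large enough for Lemma~\ref{lem:splice} with $\ell=m+dy$. The conclusion depends only on types, so it is enough to prove it for one realization of each pair in $\Pi$.

\emph{Moving the front.} For each pair in $\Pi$, fix a realization $Q,Q'$ with isomorphic $\rho$-fronts, where $\rho=(y+1)(r+1)$. We use the same names for corresponding vertices of the two $\rho$-fronts. Apply Lemma~\ref{lem:lca} in $Q$ to the endpoints of the front, getting a set $Y^+$ of size at most $y$. There is some $s\le y(r+1)$ such that no vertex of $Y^+$ has depth in $\{s+1,\ldots,s+r+1\}$. Let $Y$ be the vertices of $Y^+$ that have depth at most $s$.

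Group the edges from $Y$ to $Q-Y$ into tuples $e_1,e_2,\ldots$, according to the component of $Q-Y^+$ that they enter. Each tuple has length at most $m$. The vertices of $Q-Y$ within distance $r$ of the heads of $e_i$ have depth at most $s+r+1\le\rho$. Hence they avoid $Y^+$ and stay in one component of $Q-Y^+$. In particular, they carry no edge of another tuple and no back edge. So the $r$-front of $Q-Y$ at $e_i$ is defined. It lies in the common $\rho$-front, and so it is also the $r$-front of $Q'-Y$ at $e_i$.

Let $Q_i,Q'_i$ be the graphs $Q^\circ,(Q')^\circ$ cut at $e_i$. These are small segments, and we have just seen that their $r$-fronts are isomorphic. Thus their types form a pair in $\Pi$.

\emph{Unfolding.} We define segments $Q^{(n)},Q'^{(n)}$ simultaneously for all the fixed realizations. For $n=0$ they are $Q,Q'$. For $n+1$, consider for each $i$ the two segments defined at stage $n$ for the pair of types of $Q_i,Q'_i$. Splice the first into $Q$ at $e_i$, and the second into $Q'$ at $e_i$.

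By induction, $Q^{(n)}$ is equivalent to $Q$ plus some copies of $Q^\circ$. Indeed, the segment spliced at $e_i$ is equivalent to $Q_i$ plus some copies of $Q_i^\circ=Q^\circ$, and Lemma~\ref{lem:splice} applies to the part $Q-Y$ of both $Q$ and $Q^\circ$. The same holds for $Q'^{(n)}$.

The two unfoldings consist of copies of the fixed realizations, arranged along the same tree. Form a graph $W_n$ from their disjoint union by identifying, at every node of this tree, the two copies of $Y$. The shared vertices induce the same graph in both unfoldings, so both are induced subgraphs of $W_n$. Every node of the tree contributes a number of vertices that is bounded independently of $n$. Every edge stays within a node or joins a node with its child. Hence the treewidth of $W_n$ is bounded independently of $n$.

After splicing, all edges from $Y$ to the rest of the segment lead to the fronts of the spliced segments. By induction, the $n$-fronts of $Q^{(n)}$ and $Q'^{(n)}$ are defined, consist of shared vertices, and are equal in $W_n$. Some pair of types is realized by $Q^{(n)},Q'^{(n)}$ for infinitely many $n$, and this pair is tame. By the swap condition, $Q+jQ^\circ$ and $Q'+j'(Q')^\circ$ are exchangeable for some $j,j'$. Adding further copies, we can make $j=j'$.
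\end{proof}

\subsubsection{Assembling one graph inside another}

\begin{lemma}\label{lem:assemble}
There is some $n$ such that if $G\equiv_n H$ have treewidth at most $k$, then $G\sim H+Z$ for some graph $Z$.
\end{lemma}
\begin{proof}
Take $r$ large enough for Lemma~\ref{lem:exchange}, and for Lemma~\ref{lem:splice} with $\ell=m+dy$. Put $R=y(2r+5)$. Apply Lemma~\ref{lem:spare} to $G$, getting $X_0$ and $C$. We may freely add copies of $C$ to any graph that is equivalent to $G$.

For a vertex set $A$ of $H$, view each component $B$ of $H-A$ as a plug, whose front consists of all edges from $A$ to $B$. We say that $A$ is \emph{assembled} if some graph equivalent to $G$ can be obtained by gluing the part $A$, a small segment $Q_B$ for each component $B$, and one more open graph, so that for each $B$:
\begin{itemize}
\item the edges that go from $A$ to $B$ in $H$ are glued to the front of $Q_B$;
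\item $Q_B$ and $B$ have isomorphic $r$-fronts;
\item $Q_B^\circ$ is a disjoint union of copies of $C$.
\end{itemize}
In particular, each $B$ has a front of length at most $m$. We need to show that the set of all vertices of $H$ is assembled.

\emph{The first assembled set.} Let $X'_0$ be Duplicator's answer to $X_0$ in the game on $G$ and $H$. Every vertex of $G$ at distance greater than $R$ from $X_0$ has an $R$-ball that occurs in $C$. Since the degree is bounded, this statement has bounded quantifier rank. For large $n$, it therefore holds for $H$ and $X'_0$ as well.

Apply Lemma~\ref{lem:lca} in $H$ to the vertices within distance $R$ of $X'_0$. This gives a set $X'$ whose size is at most some bounded number $c$. Continue the game, and let $X\supseteq X_0$ be Duplicator's answer to $X'$. Take $r'\ge r$ large enough for Lemma~\ref{lem:splice} with $\ell=dc$. For large $n$, the correspondence between $X$ and $X'$ extends to an isomorphism of their $(r'+2)$-neighbourhoods. These are the only requirements on $n$, and they do not depend on $G$ or $H$.

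For a component $B$ of $H-X'$, let $e_B$ be the tuple of edges leaving $X$ that corresponds to the front of $B$. The $r'$-front of $G-X$ at $e_B$ is isomorphic to that of $B$. Since $G-X$ is a part of $C$, Lemma~\ref{lem:splice} lets us splice, at each $e_B$, a copy of $C$ cut at $e_B$. So $X'$ is assembled.

\emph{Growing an assembled set.} Let $A\supseteq X'$ be assembled, and let $B$ be a component of $H-A$. Apply Lemma~\ref{lem:lca} inside $B$ to the endpoints of its front, or to any one vertex if the front is empty. This gives a nonempty set $Y\subseteq B$ of size at most $y$. We show that $A\cup Y$ is assembled.

Each connected component of the $(r+2)$-neighbourhood of $Y$ in $H$ lies within distance less than $R$ of some vertex of $Y$. That vertex is outside $X'$, so its $R$-ball occurs in $C$. Using a separate copy of $C$ for each component, we get a disjoint union $C^*$ of copies of $C$ in which $Y$ occurs with the same $(r+2)$-neighbourhood as in $H$. Let $Q$ be $C^*$ cut at the copies of the edges from $A$ to $B$. This is a small segment. Its $r$-front is isomorphic to that of $B$, and hence to that of $Q_B$.

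Add $C^*$ and enough further copies of $C$ to the graph witnessing that $A$ is assembled. By Lemma~\ref{lem:exchange}, we can exchange the fronts of $Q$ and $Q_B$. Now $A$ is glued to the front of $Q$, and so the graph has a part isomorphic to $A\cup Y$.

Each component $B'$ of $B-Y$ determines a tuple of at most $m$ edges from $Y$ to $Q-Y$. The $r$-front of $Q-Y$ at this tuple is isomorphic to that of $B'$. Moreover, $Q-Y$ has at most $m+dy$ dangling edges, and it is a part of both the current graph and $C^*$. By Lemma~\ref{lem:splice}, we can splice at each of these tuples a copy of $C^*$ cut at that tuple. These copies serve as the segments $Q_{B'}$. The segments for the other components of $H-A$ have not changed, so $A\cup Y$ is assembled.

Repeating this step assembles all of $H$.
\end{proof}

We can now finish the proof of Theorem~\ref{thm:swap}. If $G\equiv_n H$ have treewidth at most $k$, then Lemma~\ref{lem:assemble} gives $G\sim H+Z$ and $H\sim G+Z'$. For large $j$,
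\[
G\ \sim\ G+jZ+jZ'\ \sim\ G+jZ+(j+1)Z'\ \sim\ G+Z'\ \sim\ H.
\]
Hence, on graphs of degree at most $d$ and treewidth at most $k$, the truth of $\varphi$ depends only on the $\equiv_n$-class. There are finitely many such classes, and each is first-order definable.

\section{Future work}

Our results leave the following questions open.
\begin{enumerate}
\item \textbf{Small pathwidth.} The number $25$ has not been optimized. What is the least pathwidth for which first-order definability is undecidable?
\item \textbf{Exact treewidth and bounded degree.} Can one always take $k'=k$ in Corollary~\ref{cor:algorithm}? The proof of Theorem~\ref{thm:pw} uses the linear order of the bags, and does not apply to tree decompositions.
\item \textbf{Bounded pathwidth and unbounded degree.} Does Corollary~\ref{cor:algorithm} have a variant for pathwidth without a bound on the degree, or does the strong form of undecidability from Theorem~\ref{thm:tw} hold there too?
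\item \textbf{Sentences that enforce the width.} Given an \mso{} definable language of bounded treewidth, can one decide if it is first-order on all graphs? Our reductions do not settle this variant, in which the first-order sentence must itself reject the graphs of large treewidth.
\end{enumerate}

\end{document}
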